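\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tmin}{\theta_{\min}}
\newcommand{\tmax}{\theta_{\max}}

\title{A short construction of travelling waves for the cane toads equation with bounded traits.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bouin and Calvez that the nonlocal cane toads equation with bounded traits has a travelling wave of minimal speed $c^*$. The speed is fixed from the start. The problem in a slab is solved by one application of Schauder's fixed point theorem, with a boundary value that adjusts itself to hold the front in place. The uniform upper bound and the lower bound behind the front both come from the equation integrated in the trait, by a one-variable argument due to Chen and Hung. The proof computes no topological degree, builds no subsolution, and applies unchanged to every speed $c\geq c^*$.
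\end{abstract}
\noindent{\bf AMS Class. No:} 35C07, 35K57, 35Q92

\section{Introduction.}

This paper is concerned with invasion fronts for the cane toads equation, introduced in \cite{Benichou}. The unknown $n(t,x,\theta)$ is the density of individuals at position $x\in\R^d$ with motility $\theta\in\Theta:=(\tmin,\tmax)$, where $0<\tmin<\tmax<+\infty$. Given a mutation rate $\alpha>0$ and a growth rate $r>0$, it solves
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t n-\theta\Delta_x n-\alpha\partial_{\theta\theta}n=rn(1-\rho), & (t,x,\theta)\in\R^+\times\R^d\times\Theta,\smallskip\\
\partial_\theta n=0, & (t,x,\theta)\in\R^+\times\R^d\times\partial\Theta,
\end{cases}
\end{equation}
where $\rho(t,x)=\int_\Theta n(t,x,\theta)\,d\theta$. The model is motivated by the spread of cane toads in Australia, where the first animals to reach a new area are the most mobile ones \cite{Phillips}. Since all traits compete through $\rho$, there is no comparison principle.

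Travelling waves for \eqref{eq:main} were predicted in \cite{Bouin-et-al} and constructed by Bouin and Calvez \cite{Bouin-Calvez}. As in \cite{Alfaro,BNPR}, they work in a slab and treat the speed as an unknown. They bound this speed, exclude the value zero, and compute a Leray-Schauder degree through three homotopies. After passing to the limit, they identify the speed by means of oscillating subsolutions, and obtain the behaviour at infinity from further comparison arguments. Their central estimate is a uniform $L^\infty$ bound, which they derive from energy, trace and interpolation inequalities.

Turanova \cite{Turanova} then proved an $L^\infty$ bound for the Cauchy problem. A shorter route to such bounds, by local regularity and interpolation, was found by Bouin, Chan, Henderson and Kim \cite{BCHK} for a model with unbounded traits and a mortality term. Their waves are again built by degree theory. Constructions at a prescribed speed $c>c^*$, between a subsolution and a supersolution, are known for related models: see \cite{Alfaro} for a constant diffusivity, and \cite{Girardin} for finitely many traits, where $c^*$ is reached by an additional limit.

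We use the notion of wave of \cite{Bouin-Calvez}, and we ask that the limits be uniform in the trait.

\begin{definition}\label{def:wave}
A \emph{travelling wave} of speed $c$ in the direction $e\in\mathbb{S}^{d-1}$ is a function $n(t,x,\theta)=\mu(x\cdot e-ct,\theta)$ whose profile $\mu\in\cC^2_b(\R\times\overline\Theta)$ is a nonnegative solution of
\begin{equation}\label{eq:wave}
\begin{cases}
\theta\mu_{\xi\xi}+\alpha\mu_{\theta\theta}+c\mu_\xi+r(1-\nu)\mu=0, & (\xi,\theta)\in\R\times\Theta,\smallskip\\
\mu_\theta=0, & (\xi,\theta)\in\R\times\partial\Theta,
\end{cases}
\end{equation}
where $\nu(\xi)=\int_\Theta\mu(\xi,\theta)\,d\theta$, such that
\begin{equation}\label{eq:limits}
\liminf_{\xi\to-\infty}\,\min_{\overline\Theta}\mu(\xi,\cdot)>0,\qquad \lim_{\xi\to+\infty}\,\max_{\overline\Theta}\mu(\xi,\cdot)=0.
\end{equation}
\end{definition}

The relevant speeds are found ahead of the front, where $\nu$ is small. For $\lambda>0$, the function $e^{-\lambda\xi}Q_\lambda(\theta)$ is a positive solution of \eqref{eq:wave} linearized at $0$, with $c=c(\lambda)$, when
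\begin{equation}\label{eq:spectral}
\begin{cases}
\alpha Q_\lambda''+\left(\lambda^2\theta+r\right)Q_\lambda=\lambda c(\lambda)Q_\lambda\quad\text{in }\Theta,\qquad Q_\lambda'=0\quad\text{on }\partial\Theta,\smallskip\\
Q_\lambda>0,\qquad \int_\Theta Q_\lambda\,d\theta=1.
\end{cases}
\end{equation}
The \emph{minimal speed} is by definition
\begin{equation}\label{eq:cstar}
c^*:=\min_{\lambda>0}c(\lambda).
\end{equation}
We prove the following statement, in which $\kappa:=\tmax/\tmin$.

\begin{theorem}\label{thm:wave}
For $c=c^*$, and more generally for every $c\geq c^*$, equation \eqref{eq:main} has a travelling wave of speed $c$ in the sense of Definition \ref{def:wave}. It can be chosen so that $\nu\leq\kappa^2$ on $\R$ and $\nu\geq 1/(4\kappa^2)$ on $(-\infty,0]$.
\end{theorem}

Existence for $c=c^*$ is \cite[Theorem 3]{Bouin-Calvez}. The faster waves, which were expected there, and the explicit bounds require no extra work. The proof rests on two ideas.

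The first is to prescribe the speed, and to let a boundary value do the work that the unknown speed usually does. When $c\geq c^*$, the linearized equation has a positive solution, so the Dirichlet problem with $\nu$ frozen is well posed in every slab. With a zero value at the right end, however, the solution would be exponentially small away from the left end. We therefore make this value depend on the solution. A normalization is also built into the fixed point maps of \cite{BNPR,Bouin-Calvez}, where it acts on $c$.

The second is to integrate \eqref{eq:wave} in $\theta$. With $p=\int_\Theta\theta\mu\,d\theta$, this gives
\[
(p'+c\nu)'=r\nu(\nu-1).
\]
This equation is not closed, and in \cite{Bouin-Calvez} it provides a bound only for $c=0$. But $p$ and $\nu$ are comparable, and this suffices to bound $\nu$ from above and from below when $c>0$. The argument is the \emph{N-barrier maximum principle} of Chen and Hung \cite{Chen-Hung}, devised for two competing species with different diffusivities and extended to finitely many species in \cite{Chen-Hung-Lai}. To our knowledge it has not been applied to \eqref{eq:main}. We prove the version that we need in Lemma \ref{lem:bounds}.

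\begin{remark}
It is shown separately in \cite{Bouin-Calvez} that no wave has a speed in $[0,c^*)$. That fact serves there to identify the speed of the constructed wave. It is not needed here, and we do not reprove it.
\end{remark}

Section \ref{sec:spectral} checks that \eqref{eq:cstar} makes sense. Section \ref{sec:slab} treats the slab, and Section \ref{sec:wave} passes to the limit. Apart from Sturm-Liouville theory and Schauder's fixed point theorem, we quote only textbook facts on linear elliptic equations, which are stated in the Appendix.

\section{The spectral problem and the admissible speeds.}\label{sec:spectral}

\begin{proposition}[{\bf Range of the speeds}]\label{prop:spectral}
For each $\lambda>0$, problem \eqref{eq:spectral} has exactly one solution $(c(\lambda),Q_\lambda)$, and $Q_\lambda>0$ on $\overline\Theta$. The minimum \eqref{eq:cstar} is attained and positive, and $\lambda\mapsto c(\lambda)$ takes every value in $[c^*,+\infty)$.
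\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop:spectral}}]
By Sturm-Liouville theory, the largest Neumann eigenvalue of $\alpha\partial_{\theta\theta}+\lambda^2\theta+r$ is simple, has an eigenfunction that is positive on $\overline\Theta$, and is the only eigenvalue with an eigenfunction of constant sign. It is given by Rayleigh's formula
\[
\lambda c(\lambda)=r+\max\left\{\int_\Theta\left(\lambda^2\theta f^2-\alpha|f'|^2\right)d\theta\ :\ f\in H^1(\Theta),\ \|f\|_{L^2}=1\right\}.
\]
The right-hand side is a Lipschitz function of $\lambda^2$, and a constant $f$ gives $c(\lambda)\geq r/\lambda+\lambda\tmin$. Thus $c(\lambda)$ is continuous, positive, and tends to $+\infty$ at both ends of $(0,+\infty)$.
\end{proof}

From now on we fix $c\geq c^*$, and $\lambda>0$ such that $c(\lambda)=c$. We set
\[
\cL:=\theta\partial_{\xi\xi}+\alpha\partial_{\theta\theta}+c\partial_\xi,
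\]
and we let $q$ be the multiple of $Q_\lambda$ for which $\int_\Theta\theta q\,d\theta=1$. Then $(\cL+r)(e^{-\lambda\xi}q)=0$.

\section{A problem with prescribed speed in a bounded slab.}\label{sec:slab}

\begin{definition}
Let $a>0$, $S_a:=(-a,a)\times\Theta$ and $\ell:=\tmin/2$. For a nonnegative $v\in\cC(\overline{S_a})$, we set
\[
\nu_v(\xi):=\int_\Theta v(\xi,\theta)\,d\theta,\qquad p_v(\xi):=\int_\Theta\theta\, v(\xi,\theta)\,d\theta,\qquad b_v:=\Big(\ell-\max_{[0,a]}p_v\Big)_+\in[0,\ell].
\]
The slab problem is to find $\mu\geq0$ such that
\begin{equation*}
[P_a]\quad\begin{cases}
\cL\mu+r(1-\nu_\mu)\mu=0\quad\text{in }S_a,\qquad \mu_\theta=0\quad\text{on }(-a,a)\times\partial\Theta,\smallskip\\
\mu(-a,\cdot)=\ell q,\qquad \mu(a,\cdot)=b_\mu q.
\end{cases}
\end{equation*}
\end{definition}

In words, the right end supplies individuals as long as $p_\mu$ stays below the level $\ell$ on $[0,a]$, and is switched off otherwise.

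\subsection{Existence of a solution.}

\begin{proposition}[{\bf The front is held in place}]\label{prop:slab}
For every $a>0$, problem $P_a$ has a nonnegative solution $\mu\in W^{2,4}(S_a)\subset\cC^1(\overline{S_a})$, of class $\cC^2$ on $(-a,a)\times\overline\Theta$, such that
\begin{equation}\label{eq:pin}
p_\mu(-a)=\ell,\qquad \frac{\ell}{2}\leq m:=\max_{[0,a]}p_\mu\leq\ell.
\end{equation}
\end{proposition}

\begin{proof}[{\bf Proof of Proposition \ref{prop:slab}}]
Let $\Phi:=e^{-\lambda(\xi+a)}q(\theta)$, and consider the closed convex set
\[
\cK:=\left\{v\in\cC(\overline{S_a})\ :\ 0\leq v\leq\ell e^{2\lambda a}\Phi\right\}.
\]
Given $v\in\cK$, replace $\nu_\mu$ and $b_\mu$ by $\nu_v$ and $b_v$ in $P_a$, and write the unknown as $\Phi w$. Since $(\cL+r)\Phi=0$, we obtain the linear problem
\[
\cL w-2\lambda\theta\,w_\xi+2\alpha\frac{q'}{q}\,w_\theta-r\nu_v\,w=0,\qquad w(-a,\cdot)=\ell,\qquad w(a,\cdot)=b_ve^{2\lambda a},
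\]
with $w_\theta=0$ for $\theta\in\partial\Theta$. The zeroth order coefficient is nonpositive. By Proposition \ref{prop:linear}(i), there is a unique solution, it is bounded in $W^{2,4}(S_a)$ independently of $v\in\cK$, and
\begin{equation}\label{eq:w}
0\leq w\leq\max\left(\ell,b_ve^{2\lambda a}\right).
\end{equation}
Hence $Tv:=\Phi w$ maps $\cK$ into a compact subset of $\cK$. The map $T$ is continuous: if $v_k\to v$ uniformly, every weak $W^{2,4}$ limit point of $(Tv_k)$ solves the linear problem associated with $v$, and so equals $Tv$. Schauder's theorem \cite[Corollary 11.2]{GT} provides a fixed point $\mu\in\cK$, which solves $P_a$. As $\nu_\mu$ is $\cC^1$, Proposition \ref{prop:linear}(iii) gives the $\cC^2$ regularity.

The boundary conditions give $p_\mu(-a)=\ell$ and $p_\mu(a)=b_\mu$. Suppose that $m\geq\ell$. Then $b_\mu=0$, so $\mu\leq\ell\Phi$ by \eqref{eq:w}, and $m\leq\ell e^{-\lambda a}<\ell$, a contradiction. Therefore $m<\ell$, and $\ell-m=b_\mu=p_\mu(a)\leq m$. This proves \eqref{eq:pin}.
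\end{proof}

\subsection{Uniform bounds on the total density.}

Let $\mu$ be the solution given by Proposition \ref{prop:slab}, and write $\nu=\nu_\mu$, $p=p_\mu$. Since $\mu\geq0$,
\begin{equation}\label{eq:compare}
\tmin\,\nu\leq p\leq\tmax\,\nu.
\end{equation}
When we integrate the equation over $\Theta$, the mutation term disappears and we are left with
\begin{equation}\label{eq:flux}
J'=r\nu(\nu-1),\qquad\text{where }J:=p'+c\nu.
\end{equation}
To bound $\nu$, we start from an extremum of $p$, where $J=c\nu$, and follow $J$ to the right until $p$ reaches a known level.

\begin{lemma}[{\bf Upper and lower bounds}]\label{lem:bounds}
For every $a>0$,
\begin{equation}\label{eq:bounds}
\nu\leq\kappa^2\ \text{ on }[-a,a],\qquad \nu\geq\frac{1}{4\kappa^2}\ \text{ on }[-a,0],\qquad \nu\leq\frac12\ \text{ on }[0,a].
\end{equation}
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:bounds}}]
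By \eqref{eq:compare}, we have $\nu\leq1/2$ wherever $p\leq\ell$, and $\nu\geq1$ wherever $p\geq\tmax$. In particular the third bound follows from \eqref{eq:pin}. For the other two we adapt the argument of \cite{Chen-Hung}. Recall that $c>0$.

\medskip
\noindent{\bf \# Step 1: The upper bound.}
Let $x$ be a maximum point of $p$ on $[-a,a]$. By \eqref{eq:compare}, it suffices to show that $p(x)\leq\kappa\tmax$, so we may assume that $p(x)>\tmax$. By \eqref{eq:pin}, we then have $x\in(-a,0)$, hence $p'(x)=0$, and there is a first point $y\in(x,0)$ where $p(y)=\tmax$. At that point $p'(y)\leq0$. On $[x,y]$ we have $\nu\geq1$, so $J$ is nondecreasing and
\[
c\nu(x)=J(x)\leq J(y)\leq c\nu(y)\leq c\kappa.
\]
Thus $p(x)\leq\tmax\nu(x)\leq\kappa\tmax$.

\medskip
\noindent{\bf \# Step 2: The lower bound.}
Choose $z\in[0,a]$ with $p(z)=m$, and let $x$ be a minimum point of $p$ on $[-a,z]$. By \eqref{eq:compare} and $m\geq\tmin/4$, it suffices to show that $p(x)\geq m/\kappa$, so we may assume that $p(x)<m$. Since $p(-a)=\ell\geq m$, we then have $x\in(-a,z)$, hence $p'(x)=0$, and there is a first point $y\in(x,z]$ where $p(y)=m$. At that point $p'(y)\geq0$. On $[x,y]$ we have $\nu\leq1/2$, so $J$ is nonincreasing and
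\[
c\nu(x)=J(x)\geq J(y)\geq c\nu(y)\geq\frac{cm}{\tmax}.
\]
Thus $p(x)\geq\tmin\nu(x)\geq m/\kappa$.
\end{proof}

\section{Construction of the travelling wave.}\label{sec:wave}

\begin{proof}[{\bf Proof of Theorem \ref{thm:wave}}]
For $a>3$, let $\mu^a$ be the solution given by Proposition \ref{prop:slab}, and $\nu^a$ its total density.

\medskip
\noindent{\bf \# Step 1: A profile in the whole space.}
By Lemma \ref{lem:bounds}, the coefficient $r(1-\nu^a)$ is bounded independently of $a$. We apply the Harnack inequality, Proposition \ref{prop:linear}(ii), on $(\xi-1,\xi+1)\times\Theta$. Since $\nu^a(\xi)/|\Theta|$ is the average of $\mu^a(\xi,\cdot)$, we find a constant $C$, independent of $a$, such that
\begin{equation}\label{eq:harnack}
C^{-1}\nu^a(\xi)\leq\mu^a(\xi,\theta)\leq C\nu^a(\xi),\qquad |\xi|\leq a-1,\quad\theta\in\overline\Theta.
\end{equation}
In particular $\mu^a\leq C\kappa^2$ there. The first estimate of Proposition \ref{prop:linear}(iii) now bounds $\mu^a$, and hence $\nu^a$, in $\cC^1$ for $|\xi|\leq a-2$. The second one bounds $\mu^a$ in $\cC^{2,1/2}$ for $|\xi|\leq a-3$. These bounds do not depend on $a$. By Ascoli's theorem, along a sequence $a\to+\infty$, $\mu^a$ converges in $\cC^2_{\rm loc}(\R\times\overline\Theta)$ to a nonnegative solution $\mu\in\cC^2_b(\R\times\overline\Theta)$ of \eqref{eq:wave}. It satisfies \eqref{eq:flux}, \eqref{eq:bounds} and \eqref{eq:harnack} with $a=+\infty$.

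\medskip
\noindent{\bf \# Step 2: The limits at infinity.}
For $\xi\leq0$, \eqref{eq:bounds} and \eqref{eq:harnack} give $\mu\geq1/(4C\kappa^2)$, which is the first half of \eqref{eq:limits}. For $\xi\geq0$ we have $\nu\leq1/2$, so that by \eqref{eq:flux},
\[
\forall R>0,\qquad \frac r2\int_0^R\nu\,d\xi\leq r\int_0^R\nu(1-\nu)\,d\xi=J(0)-J(R).
\]
Since $\mu\in\cC^2_b$, the function $J$ is bounded and $\nu$ is Lipschitz continuous. Thus $\nu$ is integrable and uniformly continuous on $\R^+$, and it tends to $0$ at $+\infty$. The second half of \eqref{eq:limits} follows from $\mu\leq C\nu$.
\end{proof}

\section*{Appendix: Linear elliptic estimates up to the boundary in $\theta$.}

Let $I=(x-R,x+R)$, $S=I\times\Theta$ and $S'=[x-R/2,x+R/2]\times\overline\Theta$. Consider
\begin{equation}\label{eq:linear}
\theta u_{\xi\xi}+\alpha u_{\theta\theta}+B_1u_\xi+B_2u_\theta+hu=0\quad\text{in }S,\qquad u_\theta=0\quad\text{on }I\times\partial\Theta,
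\end{equation}
where $B_1,B_2,h$ are measurable and $|B_1|,|B_2|,|h|\leq K$. Solutions are taken in $W^{2,4}(S)$, which embeds compactly in $\cC^1(\overline S)$.

\begin{proposition}\label{prop:linear}
The following holds with a constant $C$ depending only on $R$, $K$, $\alpha$ and $\Theta$.
\begin{enumerate}
\item[(i)] If $h\leq0$ and $b_-,b_+\geq0$ are constants, then \eqref{eq:linear} has a unique solution with $u(x\pm R,\cdot)=b_\pm$. It satisfies $0\leq u\leq\max(b_-,b_+)$ and $\|u\|_{W^{2,4}(S)}\leq C\max(b_-,b_+)$.
\item[(ii)] Every nonnegative solution satisfies $\max_{S'}u\leq C\min_{S'}u$.
\item[(iii)] Every solution satisfies $\|u\|_{\cC^1(S')}\leq C\|u\|_{L^\infty(S)}$. If moreover $B_2=0$ and the norms of $B_1$ and $h$ in $\cC^1(\overline S)$ are at most $K$, then $u\in\cC^2(I\times\overline\Theta)$ and $\|u\|_{\cC^{2,1/2}(S')}\leq C\|u\|_{L^\infty(S)}$.
\end{enumerate}
\end{proposition}

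\begin{proof}[{\bf Proof of Proposition \ref{prop:linear}}]
We remove the Neumann boundary by reflection, as in \cite[Appendix A]{Bouin-Calvez}. Extend $u$, $B_1$, $h$ and the diffusivity $\theta$ evenly across $\tmin$, extend $B_2$ oddly, and continue them all with period $2|\Theta|$. The extended operator is uniformly elliptic. Its principal part has Lipschitz coefficients, and is also in divergence form since the diffusivity does not depend on $\xi$. The solutions of \eqref{eq:linear} are exactly the restrictions of the even $W^{2,4}$ solutions on the cylinder $I\times(\R/2|\Theta|\Z)$.

Polar coordinates identify this cylinder with a plane annulus. Thus (i) is the solvability of the Dirichlet problem, the maximum principle and the global $W^{2,4}$ estimate in a smooth domain \cite[Theorems 9.15, 9.1 and 9.13]{GT}; the solution is even by uniqueness. Item (ii) is the interior Harnack inequality \cite[Corollary 8.21]{GT}. Item (iii) consists of the interior $W^{2,4}$ estimate \cite[Theorem 9.11]{GT}, and of interior Schauder regularity and estimates \cite[Theorem 9.19 and Corollary 6.3]{GT}.
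\end{proof}

\end{document}
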